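# Globally near-optimal and fourth-order accurate entropy-optimal learning of smooth manifolds at linear total cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy-Optimal Manifold Clustering (EOMC) approximates data by a softmax blend of $K$ local PCA models. Its iterations decrease the loss at a cost linear in the sample size $T$. No bounds were available for the number of iterations, the distance to the global optimum, or the accuracy of the learned manifold. We prove all three for data concentrated near a smooth closed $d$-dimensional manifold. Let $h$ be the width of the blending. With one learned mass per cluster and a moment-matched start, $J$ iterations bring the loss within $\mathcal O(h^{2J+2})$ of the global minimum, up to a sampling term. With $K=\mathcal O(h^{-d-\varepsilon})$ clusters and enough data, the uniform reconstruction error is $\mathcal O(h^4)$. On a connected manifold the same bound holds for every global minimizer of the original loss. The resulting rate $K^{-4/d+o(1)}$ is the square of the known rate for piecewise-linear approximation. No entropy weight gives these minimizers a better exponent, and without entropy they are limited to $K^{-2/d}$. A further linear-cost correction raises the accuracy to any prescribed order.

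## 1 Introduction

A curved $d$-dimensional manifold in $\mathbb R^D$ can be learned from $T$ points by fitting simple models locally. The existing guarantees fall into three groups.

- **Piecewise-linear methods.** PCA-clustering [2], or $K$-flats, and geometric multi-resolution analysis assign each point to one of $K$ affine spaces. On smooth curved manifolds their known root-mean-square approximation rate is $K^{-2/d}$ [3,4].
- **Local averages and polynomials.** Local means carry a second-order curvature bias [7]. Higher orders are obtained by fitting polynomials of higher degree [5,6].
- **Global optimization.** The approximation scheme of [8] for $K$-flats has a cost exponential in $K$. Recent global convergence results for EM-type algorithms [9,10] concern data generated by a finite Gaussian mixture.

Horenko [1] introduced EOMC by adding a Euclidean term and an entropy term to the PCA-clustering loss. Theorem 1 of [1] gives closed-form updates, an iteration cost linear in $T$, convergence of the decreasing loss values, and a projection formula. Evidence for the accuracy of that projection is numerical.

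For data near a smooth manifold we strengthen this theorem in three ways. The linear cost holds for the whole computation, the result is globally near-optimal, and the projection is accurate to fourth order (Theorem 1). We then show that fourth order is the exact accuracy of the original EOMC minimizers (Theorems 2 and 3).

The gain in order comes from a cancellation. A fitted flat misses the manifold by about $\frac{h^2}{2}(\mathrm{II}(u,u)-\operatorname{tr}\mathrm{II})$. Here $\mathrm{II}$ is the second fundamental form and $hu$ is the tangential displacement from the centroid. Near the optimum, the affiliations make $u$ almost standard Gaussian, so this error averages out.

Several tools are borrowed. Cluster masses appear in deterministic annealing [11] and in mixtures of probabilistic PCA [12]. We also use Lindsay's optimality condition for mixtures [13], Carathéodory recombination [14], Tukey's twicing [15], and Tweedie-type moment identities [16]. Maximum-entropy blending of local PCA charts was used in [18]. That blends of suitably modified Taylor polynomials can gain order is also known [17]. What is new here is that minimizing the EOMC loss produces such a gain by itself, and that a fixed number of iterations nearly reaches the global minimum.

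## 2 Methods

### 2.1 Mathematical formulation

Fix $1\le d<D$ and $\alpha>0$. A cluster is a pair $\theta=(\mu,P)$, where $\mu\in\mathbb R^D$ and $P$ is an orthogonal projector of rank $d$. Let $\Theta$ be the set of these pairs, and put
$$Q=I-P,\qquad g_\theta(x)=\alpha|x-\mu|^2+|Q(x-\mu)|^2 .$$
Let $\nu$ be the empirical measure of $X_1,\dots,X_T$. Apart from the cost estimates, the analysis allows any probability measure $\nu$.

The entropy term in [1] is $\beta\gamma\log_K\gamma$. We write $\beta=2\alpha h^2\ln K$. For affiliations $\gamma_k(x)$ and masses $\lambda_k$, both probability vectors in $k$, consider
$$\mathcal L=\sum_{k=1}^K\int\gamma_k(x)\Big[g_{\theta_k}(x)+2\alpha h^2\ln\frac{\gamma_k(x)}{\lambda_k}\Big]d\nu(x).\tag{1}$$
For $\lambda_k=1/K$ this equals $\mathcal L^{\rm EOMC}+\beta$, the original loss plus a constant.

We identify a configuration with the probability measure $\lambda$ that has mass $\lambda_k$ at $\theta_k$, and define
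$$\kappa_\theta(x)=(2\pi h^2)^{-d/2}e^{-g_\theta(x)/(2\alpha h^2)},\qquad Z_\lambda=\int\kappa_\theta\,d\lambda,\qquad F(\lambda)=-\int\ln Z_\lambda\,d\nu .$$
The optimal affiliations are $\gamma_k=\lambda_k\kappa_{\theta_k}/Z_\lambda$. With them, $\mathcal L=2\alpha h^2F(\lambda)$ up to a constant independent of $\lambda$. The projection formula of [1] becomes
$$R_\lambda(y)=\frac1{Z_\lambda(y)}\int\big(\mu+P(y-\mu)\big)\kappa_\theta(y)\,d\lambda .\tag{2}$$
By $\inf\mathcal L$ we mean the infimum at fixed $h$ over all numbers of clusters, all masses and all parameters.

**Data.** Let $M\subset\mathbb R^D$ be a compact $C^\infty$ submanifold of dimension $d$ without boundary. Let $\rho$ be a probability measure on $M$ with a smooth positive density, also written $\rho$. We write $\Pi_p$ and $\Pi_p^\perp$ for the tangent and normal projectors, $H=\operatorname{tr}\mathrm{II}$, and $M_t=\{x:\operatorname{dist}(x,M)\le t\}$. Fix an integer $r\ge D$.

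**Assumption A($\eta$).** We have $\eta\le h^3$, the measure $\nu$ is supported in $M_h$, and
$$\Big|\int\varphi\,d(\nu-\rho)\Big|\le\eta h^d$$
for all $\varphi$ supported in a ball of radius $h$ with $h^j\|\nabla^j\varphi\|_\infty\le1$ for $0\le j\le r$.

This assumption does not require independence. Section 2.6 verifies it for noisy random samples.

Constants $c,C>0$ may depend on $M,\rho,\alpha$ and other fixed parameters, but never on $h,\eta,T,K$. Except in Theorem 3, $h$ is below a threshold of the same kind.

Call a function of $x$ or $\theta$ *tame* if it and its derivatives in $x/h$, $\mu/h$ and $P$ are bounded uniformly in $h$. Call it a *bump* if these bounds carry a factor $e^{-c|x-y|^2/h^2}$, respectively $e^{-c|\mu-y|^2/h^2}$, for some point $y$. For functions on $M_{2h}$, a partition of unity at scale $h$ gives
$$\Big|\int\varphi\,d(\nu-\rho)\Big|\le\begin{cases}C\eta h^d&\text{for bumps},\\ C\eta&\text{for tame functions}.\end{cases}\tag{3}$$
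Also $\nu(B(y,h))\le Ch^d$ for all $y$, and $\nu(B(y,h))\ge ch^d$ for $y\in M$.

### 2.2 EOMC with cluster masses

Fix $\varepsilon\in(0,1]$ and integers $J\ge1$, $\ell\ge0$, $N\ge3$. Take $r\ge ND/\varepsilon$.

- **Step 0 (start).** Divide $\mathbb R^D$ into cubes of side $h^{1+\varepsilon/D}$. In each occupied cube, use Carathéodory's theorem to select at most $\binom{D+r-1}{D}$ data points with positive weights that reproduce all moments of $\nu$ on that cube of degree less than $r$. Take them as centroids $\mu_k$ with masses $\lambda_k$. Set $P_k=I$, for this step only, and compute the optimal affiliations.
- **Step 1.** As in [1], compute the $\gamma_k$-weighted means and the projectors onto the $d$ leading eigenvectors of the weighted covariances. In addition, set $\lambda_k=\int\gamma_k\,d\nu$.
- **Step 2.** Set $\gamma_k=\lambda_k\kappa_{\theta_k}/Z_\lambda$. Steps 1 and 2 are performed $J$ times.
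- **Step 3 (optional twicing).** Keep the clusters fixed and put $R^{(i)}=R_\lambda+\sum_k\gamma_ko_k$, starting with offsets $o_k=0$. For $i=0,\dots,\ell-1$, add $\int\gamma_k(x)(x-R^{(i)}(x))\,d\nu/\int\gamma_k\,d\nu$ to $o_k$.

One iteration has the following description. Put $m(\theta)=\int\kappa_\theta/Z_\lambda\,d\nu$. Let $\mu^+$ and $h^2\Sigma$ be the mean and covariance of the probability measure $\kappa_\theta\,d\nu/(m(\theta)Z_\lambda)$. Let $P^+$ be the leading rank-$d$ spectral projector of $\Sigma$. Then
$$\lambda^+\text{ is the image of }m\lambda\text{ under }U(\theta)=(\mu^+,P^+).\tag{4}$$

### 2.3 The iteration in the continuum limit

We first study (4) with $\nu=\rho$ and one cluster for each $p\in M$.

A function of $(p,h)$ or $(p,x,h)$, with $p,x\in M$, is *regular* if it is smooth up to and across $h=0$ and even in $h$. If a regular function is $\mathcal O(h^q)$, so are its derivatives along $M$. If $q$ is odd, it is $\mathcal O(h^{q+1})$. A function $\Phi(p,x,h)$ has *order* $k$ if $|\Phi|\le C(|x-p|+|h|)^k$.

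A *state* is a triple $s=(a,v,P)$ of regular functions of $(p,h)$ with $a>0$. Either $P(p)=\Pi_p+\mathcal O(h^2)$ is a rank-$d$ projector, or $P\equiv I$. Put $\mu(p)=p+h^2v(p)$ and $\theta(p)=(\mu(p),P(p))$. Let $\lambda_s$ be the image of $a\,dp$ under $\theta(\cdot)$, and write $Z_s,R_s$ for $Z_{\lambda_s},R_{\lambda_s}$. Define
$$\mathcal I[\Phi](p)=\int_M\Phi\,\kappa_{\theta(p)}(x)\,dx,\qquad \mathcal J[\Phi](x)=\int_M\Phi\,\kappa_{\theta(p)}(x)\,dp .$$

**Lemma 1.** *Let $\Phi$ be regular of order $k$.*

(i) *Both integrals are regular and $\mathcal O(h^k)$. Moreover, $\mathcal I[\Phi]=h^k\,\mathbb E\Phi_k(G,1)+\mathcal O(h^{k+1})$. Here $G$ is standard Gaussian on $T_pM$, and $\Phi_k$ is the Taylor term of degree $k$ in $(\Pi_p(x-p),h)$. The analogous formula holds for $\mathcal J$.*

(ii) *If $v$ and $P$ change by $\mathcal O(h^q)$ between two states with rank-$d$ projectors, both integrals change by $\mathcal O(h^{q+k+1})$.*

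*Proof.* The function $g=g_{\theta(p)}(x)$ equals $\alpha|x-p|^2$ plus a term of order 3, since $Q(x-\mu)$ has order 2. Also $g\ge\frac\alpha2|x-p|^2-Ch^4$. Hence the region away from the diagonal contributes $\mathcal O(h^\infty)$, with all derivatives.

Near the diagonal, substitute $\Pi_p(x-p)=hu$. Then $g/h^2$ and $\Phi/h^k$ are smooth in $(p,u,h)$, and their derivatives grow at most polynomially in $u$. At $h=0$ they equal $\alpha|u|^2$ and $\Phi_k(u,1)$. Gaussian domination allows differentiation under the integral, and the substitution $(u,h)\to(-u,-h)$ gives evenness. For $\mathcal J$, use the chart at $x$. This proves (i).

In (ii), the vectors $x-\mu$ and $Q(x-\mu)$ have orders 1 and 2. Their changes have orders $q+2$ and $q+1$. So $g'-g$ has order $q+3$. Differentiate along $(1-t)g+tg'$ and apply the argument for (i) to $(g'-g)\Phi$, dividing by $h^2$. ∎

In particular, if $f$ is a regular function of one point and $f=\mathcal O(h^q)$ with $q$ even, then $\mathcal I[f]$ and $\mathcal J[f]$ equal $f+\mathcal O(h^{q+2})$.

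**Lemma 2.** *Start from $s_0=(\rho,0,I)$ and iterate (4) with $\nu=\rho$. For every fixed $j\ge1$, the result $s_j$ is a state of total mass one, and*
$$a_j=\rho+\mathcal O(h^2),\qquad \Pi^\perp v_j=\tfrac12H+\mathcal O(h^2),\qquad s_{j+1}-s_j=\mathcal O(h^{2j}).$$

*Proof.* For a state $s$, write
$$Z_s=\mathcal J[a]=a+z,\qquad w=\rho/Z_s,\qquad m=\mathcal I[w]=w+y .$$
Let $\Phi$ be $\Pi_p^\perp(x-p)$ or $(x-p)(x-p)^\dagger$. These have order 2, and their leading terms have Gaussian means $\bar\Phi=H/2$ and $\bar\Phi=\Pi_p$. Write $\mathcal I[\Phi w]=h^2(\bar\Phi w+y_\Phi)$. By Lemma 1 and evenness, $z,y,y_\Phi=\mathcal O(h^2)$. The update is
$$a^+=am=\rho-zw+ay,\qquad v^+=\frac{\mathcal I[(x-p)w]}{h^2m},$$
and
$$\frac{\mathcal I[\Phi w]}{h^2m}=\bar\Phi+\frac{y_\Phi-\bar\Phi y}{m}.$$
For the two choices of $\Phi$, the last expression is $\Pi^\perp v^+$ and $\Sigma+h^2v^+v^{+\dagger}$. Thus $v^+$ is regular and $\Sigma=\Pi+\mathcal O(h^2)$. The projector $P^+$ is an analytic function of $\Sigma$ near $\Pi$, so $s^+$ is a state. This proves the first two formulas. The total mass is $\int am=\int Z_sw=1$.

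Suppose now that two states differ by $\mathcal O(h^q)$, with $q\ge2$ even. By Lemma 1, $w$ and $v^+$ change by $\mathcal O(h^q)$, while $z,y,y_\Phi$ change by $\mathcal O(h^{q+2})$. Therefore
$$a^+,\ \Pi^\perp v^+,\ P^+\text{ change by }\mathcal O(h^{q+2}),\qquad v^+\text{ changes by }\mathcal O(h^q).\tag{5}$$
For the pair $s_0,s_1$, statement (5) holds with $q=0$ by the formulas already proved.

It remains to control the tangential part of $v$. Put $\Delta=v^+-v$ and $A=\alpha I+Q$. Differentiating $m(\theta)=\int\kappa_\theta w\,dx$ in a direction $(\dot\mu,\dot P)$, with $w$ fixed, gives
$$\alpha\,\partial\ln m=\dot\mu^\dagger A\Delta+\tfrac12\operatorname{tr}\big(\dot P(\Sigma+h^2\Delta\Delta^\dagger)\big).\tag{6}$$
Since $\dot P=P\dot PQ+Q\dot PP$ and $Q^+\Sigma P^+=0$, we have $\operatorname{tr}(\dot P\Sigma)=\mathcal O(\|P^+-P\|)$. Apply (6) along the map $p\mapsto\theta(p)$, where $m=a^+/a$. This yields
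$$\Pi\Delta=\nabla\ln(a^+/a)+\mathcal O(\|P^+-P\|)+\mathcal O(h^2|\Delta|).$$
Use (5) for the pair $s_{j-1},s_j$ with $q=2j-2$, and then this identity at $s_j$. It follows by induction that $s_{j+1}-s_j=\mathcal O(h^{2j})$. ∎

Every $Z_s$ is tame and bounded below on $M_{2h}$, because $\lambda_s$ has mass of order $h^d$ near each point of $M$. In the next two lemmas, $s=s_j$ with $j\ge1$. Put
$$\delta(\theta)=\min\Big\{1,\ \min_p\big(|\mu-\mu(p)|/h+\|P-P(p)\|\big)\Big\},\qquad \psi(t)=t-1-\ln t\ge0 .$$

**Lemma 3.** *Under A($\eta$), every probability measure $\lambda$ on $\Theta$ satisfies*
$$F(\lambda)-F(\lambda_s)\ge\int\psi(Z_\lambda/Z_s)\,d\nu+c\int\delta^2d\lambda-C(h^{2j}+\eta).$$

*Proof.* Let $m(\theta)=\int\kappa_\theta w\,dx$, where $w=\rho/Z_s=1+\mathcal O(h^2)$. We show that on all of $\Theta$,
$$m(\theta)\le1+Ch^{2j}-c\,\delta(\theta)^2.\tag{7}$$
If $\operatorname{dist}(\mu,M)\ge bh$, then $m\le Ce^{-b^2/4}\le\frac12$ for a large fixed $b$.

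Otherwise $\mu=\mu(p)+hz$ for some $p$ and some bounded normal vector $z$ at $p$. Indeed, $(p,n)\mapsto\mu(p)+n$ is $C^1$-close to the tubular-neighbourhood diffeomorphism. Substitute as in Lemma 1. As $h\to0$, $m$ converges in $C^2$ with respect to $(z,P)$, uniformly in $p$, to
$$m_0(z,P)=e^{-|z|^2/2}\,\mathbb E\,e^{-|Q(G-z)|^2/(2\alpha)} .$$
This function equals 1 only at $(0,\Pi_p)$. Its second-order expansion there is
$$1-\frac{1+\alpha}{2\alpha}|z|^2-\frac1{4\alpha}\|P-\Pi_p\|_F^2 .$$
Hence $m\le1-c$ outside a fixed neighbourhood of that point. Inside it, $m$ is uniformly strongly concave in local coordinates.

At $(0,P(p))$, Lemma 2 gives $m=a_{j+1}/a_j=1+\mathcal O(h^{2j})$. By (6), the gradient there is $\mathcal O(h^{2j})$. Taylor's formula and Young's inequality prove (7).

Finally,
$$F(\lambda)-F(\lambda_s)=\int\psi(Z_\lambda/Z_s)\,d\nu+1-\iint\frac{\kappa_\theta}{Z_s}\,d\nu\,d\lambda .$$
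By (3), the inner integral is $m(\theta)+\mathcal O(\eta)$, uniformly in $\theta$. Now apply (7). ∎

The following lemma contains the cancellation of curvature.

**Lemma 4.** *Let $\lambda$ be a finite measure on $\{\theta(p):p\in M\}$. Suppose that $h^k|\nabla^k(Z_\lambda-Z_s)|\le Ch^2$ on $M$ for $0\le k\le3$, with derivatives taken along $M$. Then for $x\in M$ and $n\perp T_xM$ with $|n|\le h$,*
$$|R_\lambda(x)-x|\le Ch^4,\qquad |R_\lambda(x+n)-R_\lambda(x)|\le Ch^2|n|,\qquad Z_\lambda(x+n)\ge c .$$

*Proof.* Let $\mathbb E_y$ denote expectation under $\kappa_\theta(y)\,d\lambda/Z_\lambda(y)$. Since $c\le Z_\lambda\le C$ on $M$, the centroids in any ball of radius $h$ have mass at most $Ch^d$. Thus $\mathbb E_x\,e^{|x-\mu|^2/(4h^2)}\le C$. Centroids outside a fixed small neighbourhood of $x$ contribute negligibly and are omitted below.

Put $u=\Pi_x(\mu-x)/h$ and $\langle u\rangle=1+|u|$. The parameter $\theta$ is a smooth function of $(hu,h)$, even in its second argument. Taylor expansion and Lemma 2 give
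$$Q(x-\mu)=\tfrac{h^2}2\big(\mathrm{II}_x(u,u)-H(x)\big)+h^3p_3(u)+\mathcal O(h^4\langle u\rangle^4),\tag{8}$$
$$Pn=h\,p_1(u)n+\mathcal O(h^2\langle u\rangle^2|n|),\qquad \Pi_x^\perp(\mu-x)=\mathcal O(h^2\langle u\rangle^2).\tag{9}$$
Here $p_3$ is an odd polynomial of degree at most three and $p_1$ is linear. Both have bounded coefficients.

Parametrize $y\in M$ by $\Pi_x(y-x)=h\zeta$. Then
$$\frac{g_\theta(y)}{2\alpha h^2}=\frac{|\zeta-u|^2}2+\frac{|\Pi_x^\perp(y-\mu)|^2}{2h^2}+\frac{|Q(y-\mu)|^2}{2\alpha h^2}.$$
At $\zeta=0$, the last two terms and their first three derivatives are $\mathcal O(h^2\langle u\rangle^4)$. Let $\mathrm{He}_k$ be the Hermite polynomial with multi-index $k$. For $1\le|k|\le3$ we obtain
$$\mathbb E_x\mathrm{He}_k(u)=\frac{\partial_\zeta^kZ_\lambda}{Z_\lambda}\Big|_{\zeta=0}+\mathcal O(h^2)=\mathcal O\big(h^{\min(|k|,2)}\big).$$
The last equality uses the hypothesis and the regularity of $Z_s$. Consequently
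$$\mathbb E_xu=\mathcal O(h),\qquad \mathbb E_xuu^\dagger=\Pi_x+\mathcal O(h^2),\qquad \mathbb E_xu^{\otimes3}=\mathcal O(h).$$
By (8), $x-R_\lambda(x)=\mathbb E_xQ(x-\mu)=\mathcal O(h^4)$. By (9), $\mathbb E_xPn=\mathcal O(h^2|n|)$.

Equation (9) also gives
$$g_\theta(x+n)-g_\theta(x)=(1+\alpha)|n|^2+\mathcal O(h^2\langle u\rangle^2|n|).$$
This proves the lower bound on $Z_\lambda(x+n)$. It also shows that
$$|\mathbb E_{x+n}f-\mathbb E_xf|\le CB|n|\quad\text{whenever }|f|\le B\langle u\rangle^2.\tag{10}$$
Apply (10) to $R_\lambda(x+n)-x=\mathbb E_{x+n}[Pn-Q(x-\mu)]$, with $B=Ch^2$. ∎

### 2.4 Cost, global optimality and accuracy

We next transfer the continuum results to the actual algorithm. In this lemma, parameters with $P=I$ are allowed.

**Lemma 5.** *Assume A($\eta$) with $\eta\ge h^N$. Let $\lambda$ be the configuration after $j\le J$ iterations, and let $s=s_j$. Its centroids lie in $M_{Ch}$, and every bump $\varphi(\theta)$ satisfies*
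$$\Big|\int\varphi\,d(\lambda-\lambda_s)\Big|\le C\eta h^d.\tag{11}$$
*On $M_{2h}$ we have $Z_\lambda=Z_s+\mathcal O(\eta)$ and $R_\lambda=R_s+\mathcal O(h\eta)$.*

*Proof.* The last two assertions follow from (11), applied to the bumps $h^d\kappa_\theta(y)$ and $h^{d-1}Q(y-\mu)\kappa_\theta(y)$.

For $j=0$, expand $\varphi$ to degree $r-1$ on each cube. The polynomial parts are integrated exactly. The remainders sum to at most $Ch^{r\varepsilon/D}h^d\le Ch^{N+d}$. Together with (3), this gives (11).

Suppose (11) holds at step $j$. It implies that the centroids in each ball of radius $h$ have mass at most $Ch^d$. Let $m,U$ be the update maps for $(\lambda,\nu)$, and $m_s,U_s$ those for $(\lambda_s,\rho)$. Consider $\theta$ with $\mu\in M_{bh}$ for a fixed $b$. For every monomial $f$ of degree at most two, (3) gives
$$\int f\Big(\frac{x-\mu}h\Big)\frac{\kappa_\theta}{Z_\lambda}\,d\nu=\int f\Big(\frac{x-\mu}h\Big)\frac{\kappa_\theta}{Z_s}\,d\rho+\mathcal O(\eta).$$
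The integrals on the right are tame in $\theta$, and $m_s\ge c$.

The continuum covariance $\Sigma$ has a spectral gap. Its tangential variances are at least $c$, because the rescaled tangential coordinate has bounded density. Its normal variances are $\mathcal O(h^2)$. Hence $m_s$, $(\mu^+-\mu)/h$ and $P^+$ are tame, and the discrete versions differ from them by $\mathcal O(\eta)$. In particular, the new centroids lie in $M_{Ch}$.

For a bump $\varphi$, the function $m_s\cdot(\varphi\circ U_s)$ is again a bump, after a cutoff outside the supports of the measures. Therefore
$$\int\varphi\,d\lambda^+=\int m_s\,(\varphi\circ U_s)\,d\lambda+\mathcal O(\eta h^d)=\int\varphi\,d\lambda_{s_{j+1}}+\mathcal O(\eta h^d).$$
This completes the induction. ∎

**Theorem 1.** *Assume A($\eta$) with $h^N\le\eta\le h^3$. The algorithm of Section 2.2 has the following properties.*

1. **Total cost.** *It uses $K\le Ch^{-d-\varepsilon}$ clusters. Step 0 takes $\mathcal O(TK)$ arithmetic operations for fixed $D,r$. All remaining steps together take $\mathcal O((J+\ell)(TKD^2+KD^3))$ operations.*

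2. **Global optimality.** *After $J$ iterations, and after any further ones,*
$$\mathcal L\le\inf\mathcal L+Ch^2(h^{2J}+\eta).$$
*The bound for the $J$-th iterate is also attained, in the original equal-mass form, with any number $K'\ge Kh^{-d-2J}$ of repeated clusters.*

3. **Accuracy of the projection.** *For all $x\in M$ and $n\perp T_xM$ with $|n|\le h$,*
$$|R^{(\ell)}(x+n)-x|\le C\big(h^{4+2\ell}+h^2|n|+h\eta\big).$$
*In particular, the uncorrected projection (2) has error at most $C(h^4+h^2|n|)$.*

*Proof.* (1.) The set $M_h$ is covered by $\mathcal O(h^{-d})$ balls of radius $2h$. Each ball meets $\mathcal O(h^{-\varepsilon})$ cubes, which bounds $K$.

Process the points one at a time. Whenever a cube has too many nodes, their moment vectors are linearly dependent. Shift the weights along that dependence until one vanishes. This takes a bounded number of operations for fixed $D,r$. Each later pass computes at most $TK$ affiliations, $K$ covariances and $K$ eigendecompositions.

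(2.) Put $s=s_J$. Lemma 5 gives $F(\lambda)=F(\lambda_s)+\mathcal O(\eta)$. Lemma 3 gives $\inf F\ge F(\lambda_s)-C(h^{2J}+\eta)$. Multiply by $2\alpha h^2$. Steps 1 and 2 are exact block minimizations of (1), so further iterations preserve the bound.

Rounding the masses to multiples of $1/K'$ changes $Z_\lambda$ by at most $CKh^{-d}/K'\le Ch^{2J}$. Since $Z_\lambda\ge c$ on $M_h$, it changes $F$ by $\mathcal O(h^{2J})$.

(3.) For $\ell=0$, apply Lemma 4 to $\lambda_s$, and then Lemma 5.

For $\ell>0$, first perform Step 3 with $(\lambda_s,\rho)$. On $M$, the residuals $\varrho_i(x)=x-R_s^{(i)}(x)$ satisfy
$$\varrho_0=\frac{\mathcal J[aQ(x-\mu)]}{Z_s},\qquad \varrho_{i+1}=\varrho_i-\frac1{Z_s}\,\mathcal J\Big[a\,\frac{\mathcal I[w\varrho_i]}m\Big].$$
They are regular, and $\varrho_0=\mathcal O(h^4)$ by Lemma 4. By Lemma 1, each of the two normalized averages reproduces a regular $\mathcal O(h^q)$ function, $q$ even, up to $\mathcal O(h^{q+2})$. Hence $\varrho_i=\mathcal O(h^{4+2i})$.

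The continuum offsets at $\theta(p)$ are $\mathcal O(h^4)$. Lemma 4 and (10) therefore give $|R_s^{(\ell)}(x+n)-R_s^{(\ell)}(x)|\le Ch^2|n|$.

The same integral formulas define the continuum offset $o_s(\theta)$ whenever $\mu\in M_{Ch}$. By induction on $i$, both $o_s/h$ and $(y-R_s^{(i)}(y))/h$ are tame. If $R^{(i)}=R_s^{(i)}+\mathcal O(h\eta)$ on $M_{2h}$, then (3) gives $o_k=o_s(\theta_k)+\mathcal O(h\eta)$ after the next update. Equation (11) then gives $R^{(i+1)}=R_s^{(i+1)}+\mathcal O(h\eta)$. This proves the claim. ∎

### 2.5 Exact accuracy of the original EOMC minimizers

The fourth order is a property of the loss and does not depend on our initialization.

**Theorem 2.** *Assume A($h^{d+6}$), and fix $C_0>0$ and $\varepsilon>0$. The bound*
$$|R_\lambda(x+n)-x|\le C(h^4+h^2|n|)\qquad(x\in M,\ n\perp T_xM,\ |n|\le h)$$
*holds in each of the following cases.*

1. **Free masses.** *The configuration satisfies $\mathcal L\le\inf\mathcal L+C_0h^{d+8}$.*

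2. **Original EOMC.** *The manifold is connected, $K\ge h^{-d-\varepsilon}$, all masses equal $1/K$, and $\mathcal L^{\rm EOMC}$ is within $C_0h^{d+8}$ of its global minimum for this $K$.*

*For $K=\lceil h^{-d-\varepsilon}\rceil$, every global minimizer in case 2 thus has uniform error at most $CK^{-4/(d+\varepsilon)}$ on $M$.*

*Proof.* (1.) Take $s=s_j$ with $2j\ge d+6$. Lemma 3 gives
$$\int\psi(Z_\lambda/Z_s)\,d\nu+\int\delta^2d\lambda\le Ch^{d+6}.\tag{12}$$

Suppose the centroids in $B(y,4h)$, with $y\in M$, have mass $\Lambda h^d$. Then $Z_\lambda\ge c\Lambda$ on $B(y,h)$, whose $\nu$-mass is at least $ch^d$. So (12) forces $\Lambda\le C$. Centroids outside $M_{2h}$ have $\delta=1$, and hence total mass $\mathcal O(h^{d+6})$. Every ball of radius $h$ therefore carries centroid mass at most $Ch^d$, and $Z_\lambda$ is tame.

Put $f=Z_\lambda-Z_s$. On bounded intervals, $\psi(t)\ge c(t-1)^2$. By (12), and by (3) applied to $f^2$, we get $\int f^2d\rho\le Ch^{d+6}$. In any chart rescaled by $h$, this means $\|f\|_{L^2}\le Ch^3$ on the unit ball. The Gagliardo–Nirenberg inequality in that chart gives
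$$\|f\|_{C^3}\le C\|f\|_{L^2}^{2/3}\|f\|_{C^{d+9}}^{1/3}\le Ch^2 .$$

Now discard the clusters with $\delta=1$ and move each remaining one to a nearest $\theta(p)$. Call the result $\tilde\lambda$. For a bump $\varphi$ centred at $y$, the Cauchy–Schwarz inequality and (12) give
$$\Big|\int\varphi\,d(\lambda-\tilde\lambda)\Big|\le C\int\delta(\theta)\,e^{-c|\mu-y|^2/h^2}d\lambda\le Ch^{(d+6)/2}h^{d/2}=Ch^{d+3}.$$
Thus $Z_{\tilde\lambda}-Z_\lambda=\mathcal O(h^3)$, together with its rescaled derivatives, and Lemma 4 applies to $\tilde\lambda$. The same estimate for the bump $h^{d-1}Q(y-\mu)\kappa_\theta(y)$ gives $R_\lambda=R_{\tilde\lambda}+\mathcal O(h^4)$ at $y=x+n$. This proves case 1.

(2.) We use two published results on a compact connected oriented Riemannian $d$-manifold.

- For every integer $k>d/2$ and every $K$, there are $K$ points whose equal-weight average integrates each smooth $f$ against normalized volume with error at most $C_kK^{-k/d}\|f\|_{H^k}$ (Gariboldi and Gigante [19]).
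- Every smooth positive probability density is the image of normalized volume under a diffeomorphism. Moser's construction [20] of this diffeomorphism depends smoothly on parameters.

If $M$ is not orientable, apply both results on its oriented double cover and project.

Let $\Psi_h$ be Moser's map for the density $a_j$, and let $p_1,\dots,p_K$ be the points from [19]. Let $\lambda'$ give mass $1/K$ to each $\theta(\Psi_h(p_i))$. The function $p\mapsto\kappa_{\theta(\Psi_h(p))}(x)$ has $C^k$-norm at most $Ch^{-d-k}$. Hence
$$|Z_{\lambda'}-Z_s|\le Ch^{-d-k}K^{-k/d}\le Ch^{k\varepsilon/d-d}\le Ch^{d+6}$$
for $k$ large. By Lemma 3, $F(\lambda')\le\inf F+Ch^{d+6}$. The equal-mass minimum is therefore within $Ch^{d+8}$ of $\inf\mathcal L$, and case 1 applies. ∎

The next theorem shows that the exponent is sharp, and that the entropy term is necessary for it.

**Theorem 3.** *Let $\nu=\rho$, $K\ge2$ and $\beta=2\alpha h^2\ln K$, with any $h\ge0$. Put $\tau=\min\{1,\max\{h,K^{-1/d}\}\}$. Let $R=\sum_k\gamma_k(\mu_k+P_k(\cdot-\mu_k))$ come from any global minimizer of $\mathcal L^{\rm EOMC}$.*

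1. **Any entropy weight.** $\int|x-R(x)|\,d\rho\ge c\tau^4\ge cK^{-4/d}$.

2. **No entropy.** *If $\beta=0$ and the affiliations take values in $\{0,1\}$, then $\big(\int|x-R(x)|^2d\rho\big)^{1/2}\ge cK^{-2/d}$.*

*Proof.* Draw $X\sim\rho$, and then $k$ with probabilities $\gamma_k(X)$. Put
$$E_0=\mathbb E|X-\mu_k|^2,\qquad E_1=\mathbb E|Q_k(X-\mu_k)|^2,\qquad S=\mathbb E\ln(K\gamma_k(X))\in[0,\ln K].$$
Then $\mathcal L=\alpha E_0+E_1+2\alpha h^2S$. We show that $E_1\ge c\tau^4$.

*Localization.* Take a $C\tau$-net of $M$ with $K_0=\lfloor\tau^{-d}\rfloor$ points, and repeat each point $\lfloor K/K_0\rfloor$ times. Assign each $x$ uniformly to the copies of its nearest net point. Comparison with this configuration gives
$$\tfrac12E_0+h^2Y\le C\tau^2,\qquad Y=S-d\ln(1/\tau)-\ln2 .$$
It follows that
$$\frac{E_0}{2\tau^2}+S\le d\ln\frac1\tau+C.\tag{13}$$
For $h=\tau$ this is immediate. For $h<\tau$ we have $\tau^{-d}=K$, so $Y<0$ and $\tau^2Y\le h^2Y$. For $h>1$ the comparison configuration has $S=0$, which gives $E_0+S\le C$.

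*A flat cannot follow a curved patch.* As $M$ is compact without boundary, there is a point with an orthonormal tangent basis $e_1,\dots,e_d$ such that $\mathrm{II}(e_1,e_1)\ne0$. These $d+1$ vectors are independent. By compactness of the Grassmannian, every $Q$ maps one of them to a vector of length at least $c$.

Let $V$ be the graph of $M$ over a small fixed cube at this point. For every $\theta$, some unit-vector component of $Q(x-\mu)$ has a first or second derivative in a coordinate direction that is at least $c$ in absolute value throughout $V$. For $t\le1$, the set $B_\theta=\{x\in V:|Q(x-\mu)|\le t\}$ thus meets each line in that direction in length at most $C\sqrt t$. Integrating over the other coordinates gives
$$\int_{B_\theta}e^{-|x-\mu|^2/(2\tau^2)}d\rho\le C\tau^{d-1}\sqrt t .$$

*Combining the estimates.* The number $S$ is the relative entropy of the law of $(X,k)$ with respect to $\rho$ times the uniform law. Gibbs' variational inequality gives
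$$\mathbb Ef_k(X)\le S+\ln\Big(\frac1K\sum_k\int e^{f_k}d\rho\Big).$$
Take $f_k=-|x-\mu_k|^2/(2\tau^2)+\Lambda\mathbf 1_{B_{\theta_k}}$ and $t=e^{-2\Lambda}\tau^2$. Then $\int e^{f_k}d\rho\le C\tau^d$, with $C$ independent of $\Lambda$. By (13), $\Lambda\,\mathbb P(X\in B_{\theta_k})\le C$. For a large fixed $\Lambda$, this probability is at most $\rho(V)/2$. Hence $E_1\ge t^2\rho(V)/2\ge c\tau^4$.

In case 2 the squared reconstruction error equals $E_1$, which proves that case.

For case 1, optimality of the centroids gives $\int\gamma_k(x-\mu_k)\,d\rho=0$. For any $x_0\in M$ we therefore have
$$\int(x-R(x))\cdot(x-x_0)\,d\rho=\sum_k\int\gamma_k\,Q_k(x-\mu_k)\cdot(x-\mu_k)\,d\rho=E_1 .$$
Thus $\int|x-R(x)|\,d\rho\ge E_1/\operatorname{diam}M$. ∎

### 2.6 Selection of hyper-parameters and sample size

**Lemma 6.** *Let $X_t=Y_t+\xi_t$ be independent and identically distributed, with $Y_t\sim\rho$, $\mathbb E[\xi_t\mid Y_t]=0$ and $|\xi_t|\le\sigma\le h$. If $Th^d\ge\ln(1/h)$, then with probability at least $1-h$ the inequality in Assumption A holds with*
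$$\eta=C\Big(\sqrt{\frac{\ln(1/h)}{Th^d}}+\frac{\sigma^2}{h^2}\Big).$$

*Proof.* Taylor's formula gives $|\mathbb E\varphi(X_t)-\mathbb E\varphi(Y_t)|\le C\sigma^2h^{d-2}$.

Every relevant test function is supported in one of $\mathcal O(h^{-d})$ fixed balls of radius $Ch$. After rescaling, these functions form a bounded set in $H^r(\mathbb R^D)$. Point evaluation is bounded on this space because $r>D/2$. Evaluation at $X_t$, restricted to one ball, is therefore a bounded Hilbert-space random variable with second moment at most $Ch^d$.

For $T$ independent variables of this kind, the Hilbert-space Bernstein inequality [21] bounds the norm of the centred sum by $C(\sqrt{Th^dL}+L)$ with probability at least $1-2e^{-L}$. Take $L=C\ln(1/h)$ and a union bound over the balls. ∎

To obtain order $q=4+2\ell$ in Theorem 1, take $N=q-1$ and $h=C(\ln T/T)^{1/(d+2q-2)}$. If $\sigma^2\le ch^{q+1}$, then with probability at least $1-h$ the uniform error on $M$ is
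$$\mathcal O\big((\ln T/T)^{q/(d+2q-2)}\big).$$
Any fixed $\alpha>0$ works, and the matching entropy weight is $\beta=2\alpha h^2\ln K$. This is the root-mean-square rate of [4], where $q=2$ for smooth curved manifolds and $d\ge2$, now in the uniform norm and for every even $q\ge4$. It improves on that rate when $d>2$.

## 3 Analytic examples

**The circle.** Let $\rho$ be uniform on the unit circle. By symmetry, the state $s_j$ has centroids $b_jp$, for a scalar $b_j$, and tangent projectors. Let $\phi$ be the angle between $p$ and $x$, distributed according to the affiliations. Then $b_{j+1}=\mathbb E\cos\phi$, and Lemma 2 gives $b_{j+1}-b_j=\mathcal O(h^6)$ for $j\ge2$. Therefore
$$x-R_{s_j}(x)=\mathbb E[(\cos\phi-b_j)\cos\phi]\,x=\big(\operatorname{Var}\cos\phi+\mathcal O(h^6)\big)x=\big(\tfrac12h^4+\mathcal O(h^6)\big)x .$$
The individual lines miss $x$ by about $h^2/\sqrt2$ in root mean square, while their blend misses it by about $h^4/2$.

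**Switching between manifolds.** Theorem 1 does not require $M$ to be connected, and Assumption A does not involve the order of the data. It therefore covers a time series that switches arbitrarily among finitely many disjoint closed $d$-manifolds, provided its overall empirical measure satisfies the assumption.

## 4 Discussion

For densely sampled smooth manifolds, the per-iteration guarantee of [1] extends to a total cost linear in $T$ and polynomial in $K$, with a bound on the distance to the global optimum. For fixed $\alpha>0$, Theorems 2 and 3 determine the best error rate of the original population minimizers on a connected manifold: it is $K^{-4/d+o(1)}$. Without entropy the error is at least $cK^{-2/d}$. Step 3 passes the fourth-order barrier by storing one more vector per cluster.

The results have limits. They are asymptotic in $h$ and require a smooth closed manifold, a smooth positive density and small noise. Their constants depend on $D$, and the node count in Step 0 can be large. The sampling rate in Section 2.6 is slower than the minimax rate that local polynomials attain on noise-free data [5]. We have not analysed random initialization, the reliability weights of [1], or data on fractal attractors.

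## References

1. I. Horenko, Linearly-scalable and entropy-optimal learning of nonstationary and nonlinear manifolds. arXiv:2512.17926 (2025).
2. I. Horenko, J. Schmidt-Ehrenberg, C. Schütte, Set-oriented dimension reduction: localizing principal component analysis via hidden Markov models. *Computational Life Sciences II* (2006).
3. G. Canas, T. Poggio, L. Rosasco, Learning manifolds with K-means and K-flats. arXiv:1209.1121 (2012).
4. W. Liao, M. Maggioni, Adaptive geometric multiscale approximations for intrinsically low-dimensional data. *J. Mach. Learn. Res.* 20 (2019).
5. E. Aamari, C. Levrard, Nonasymptotic rates for manifold, tangent space and curvature estimation. *Ann. Statist.* 47 (2019).
6. B. Sober, D. Levin, Manifold approximation by moving least-squares projection. *Constr. Approx.* 52 (2020).
7. R. Li, Z. Yao, Curvature-driven manifold fitting under unbounded isotropic noise. arXiv:2601.10133 (2026).
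8. A. Deshpande, L. Rademacher, S. Vempala, G. Wang, Matrix approximation and projective clustering via volume sampling. *Theory Comput.* 2 (2006).
9. M. Zhou, W. Xu, M. Fazel, S. Du, Global convergence of gradient EM for over-parameterized Gaussian mixtures. arXiv:2506.06584 (2025).
10. Global convergence of EM for univariate Gaussian mixtures with free weights. arXiv:2612.34252 (2026).
11. K. Rose, Deterministic annealing for clustering, compression, classification, regression, and related optimization problems. *Proc. IEEE* 86 (1998).
12. M. Tipping, C. Bishop, Mixtures of probabilistic principal component analyzers. *Neural Comput.* 11 (1999).
13. B. Lindsay, The geometry of mixture likelihoods: a general theory. *Ann. Statist.* 11 (1983).
14. C. Litterer, T. Lyons, High order recombination and an application to cubature on Wiener space. *Ann. Appl. Probab.* 22 (2012).
15. J. Tukey, *Exploratory Data Analysis*. Addison-Wesley (1977).
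16. B. Efron, Tweedie's formula and selection bias. *J. Amer. Statist. Assoc.* 106 (2011).
17. S. Waldron, Increasing the polynomial reproduction of a quasi-interpolation operator. *J. Approx. Theory* 161 (2009).
18. D. Millán, A. Rosolen, M. Arroyo, Thin shell analysis from scattered points with maximum-entropy approximants. *Int. J. Numer. Methods Eng.* 85 (2011).
19. B. Gariboldi, G. Gigante, Optimal asymptotic bounds for designs on manifolds. *Anal. PDE* 14 (2021); arXiv:1811.12676.
20. J. Moser, On the volume elements on a manifold. *Trans. Amer. Math. Soc.* 120 (1965).
21. I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994).
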